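\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\def\qed{\hfill$\Box$\par\medskip\par\relax}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\ZZ}{{\mathcal Z}}
\newcommand{\A}{{\mathfrak A}}
\newcommand{\IE}{{\mathbb E}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\Po}{{\mathtt P}_{\!\omega}}
\newcommand{\Eo}{{\mathtt E}_{\omega}}
\newcommand{\dist}{\mathop{\rm dist}\nolimits}
\newcommand{\step}[2]{\medskip\noindent Step #1: \emph{#2}}
\allowdisplaybreaks

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{df}[theo]{Definition}
\newtheorem{rmk}[theo]{Remark}

\title{Survival of branching random walks in ergodic random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

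\begin{document}
\maketitle

\begin{abstract}
We consider branching random walks with bounded jumps in a stationary ergodic environment on $\Z^d$, without uniform ellipticity. For nearest-neighbour walks in an i.i.d.\ environment on $\Z$, Gantert, M\"uller, Popov and Vachkovskaia characterized global survival by a Lyapunov exponent, under a logarithmic moment condition. We determine how far such a criterion extends. On $\Z$ it holds for all ergodic environments with this moment, the critical case included. On $\Z^d$, a logarithmic moment of order $p\ge1$ guarantees the criterion away from criticality if and only if $p>d-1$, or $p=d-1$ and $d\le3$. For $d\ge2$ the critical process can survive in a uniformly elliptic mixing environment, and the first moments do not determine whether it does. In the original i.i.d.\ model we give a necessary and sufficient condition with no moment assumption.
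\end{abstract}

\section{Introduction}
\label{s_intro}

In a branching random walk in random environment (BRWRE), an offspring law is attached at random to each site of $\Z^d$, once and for all. The population descends from a single particle. In each generation every particle is replaced by a family, possibly empty, drawn from the law of its site and placed at nearby sites. Survival is called global if the population has a chance to persist, and local if it has a chance to return forever to a given site. The delicate situation is that of local extinction, where the population can persist only by moving off to infinity.

Gantert, M\"uller, Popov and Vachkovskaia~\cite[Theorem~2.9]{GMPV} settled this situation for nearest-neighbour walks in an i.i.d.\ environment on $\Z$. They assume that the logarithms of the probabilities of sending a child to either neighbour are integrable (their Condition~S), and their criterion involves the Lyapunov exponents of a product of $2\times2$ matrices. Here we drop independence, allow bounded jumps and arbitrary dimension, and ask exactly how much integrability is needed. The matrices are replaced by an exponent~$\beta^*$, the largest spatial growth rate of the mean number of first arrivals at a site.

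Our main result, Theorem~\ref{main}, says that $\beta^*>0$ implies global survival, and that $\beta^*<0$ implies extinction under a moment of order $p>d-1$, or of order $p=d-1$ when $d\le3$. In particular Condition~S suffices in the plane. On the line there is extinction at $\beta^*=0$ as well. Theorem~\ref{sharp} shows that the statement fails for every other pair $(d,p)$, and that the critical process can survive as soon as $d\ge2$. Theorem~\ref{matrices} puts the one-dimensional criterion back in matrix form. Theorem~\ref{iid} removes Condition~S from the model of~\cite{GMPV}.

Survival is proved with an embedded branching process in random environment~\cite{SW,T}, as in~\cite{GMPV,CY}. The main work is the proof of extinction. The usual route would be a shape theorem, which in stationary media asks for roughly $d$ moments~\cite{Bo}. We use instead that a surviving line of descent has to cross every annulus through atypical sites. Such a crossing costs a definite amount of gradient energy on each of many $(d-1)$-dimensional slices, and stationarity lets us add up the costs of different scales. The gain of one dimension by slicing is borrowed from the work of Bella and Sch\"affner~\cite{BS} on random conductances. The summation over scales is what decides the endpoint $p=d-1$.

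A BRWRE is a Galton-Watson process with infinitely many types, and for such processes the first moments need not decide global survival~\cite[Example~4.17]{BZ}. Maillard and Tough~\cite{MT} give general criteria in terms of a generalised principal eigenvalue, and show that these can differ from the criterion suggested by the growth of the mean. In i.i.d.\ environments on $\Z^d$, recurrence and growth were studied in~\cite{CP,CP07,Mu} for populations that cannot die. Global survival is treated in~\cite{BGK} for walks that never step to the left, and in~\cite{CGZ} for simple random walk steps and two offspring laws. For environments that are i.i.d.\ in space and time, Comets and Yoshida~\cite{CY} identified the threshold, and Garet and Marchand~\cite{GM} proved extinction at the threshold. Our critical example has long-range correlations. We do not treat the critical case for i.i.d.\ environments in dimension $d\ge2$.

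\section{Formal description of the model and main results}
\label{s_model}

The notation extends that of~\cite{GMPV}. On $\R^d$, $|\cdot|$ is the maximum norm, and $B(x,r)=\{y\in\Z^d:|y-x|\le r\}$. The letter $e$, when it denotes a vector, ranges over the $2d$ vectors $\pm e_1,\ldots,\pm e_d$. Fix an integer $R\ge1$ and put $\A=B(0,R)$ and $\V=\Z_+^{\A}$. The \emph{environment} $\omega=(\omega_x,x\in\Z^d)$ is a family of probability measures on~$\V$. Its law $\IP$ is assumed stationary and ergodic under the shifts of~$\Z^d$.

Given $\omega$, in each generation a particle at $x$ picks $v\in\V$ with probability $\omega_x(v)$, independently of everything else, and is replaced by $v_y$ particles at $x+y$, $y\in\A$. We write $\Po^x,\Eo^x$ for the process started with one particle at~$x$. Let $\eta_n(y)$ be the number of particles at $y$ at time~$n$, and $\ZZ_n=\sum_y\eta_n(y)$. The first moment matrix $M=(m(x,y))$ is given by
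\[
m(x,x+y)=\mu_x^y=\sum_{v\in\V}\omega_x(v)v_y .
\]
Put $V_y=\{v:v_y\ge1\}$ and
\[
W_x=\max_e|\ln\omega_x(V_e)|.
\]
The first two of the following conditions are in force throughout.

\medskip
\noindent\textbf{Condition~E.} $W_0<\infty$ a.s.

\medskip
\noindent\textbf{Condition~B.} $\IP[\omega_0(v)>0]>0$ for some $v$ with $\sum_yv_y\ge2$.

\medskip
\noindent\textbf{Condition~S$_p$} (for $p\ge1$)\textbf{.} $\IE W_0^p<\infty$.

\medskip
For $d=R=1$, Condition~S$_1$ is Condition~S of~\cite{GMPV}.

\begin{df}
There is \emph{global survival} in $\omega$ if $\Po^0[\ZZ_n\to0]<1$, and \emph{global extinction} otherwise. There is \emph{local extinction} if $\Po^x[\eta_n(y)\to0]=1$ for all $x,y$.
\end{df}

The survival probability $u(x)=\Po^x[\ZZ_n\not\to0]$ satisfies
\begin{equation}
\label{harnack}
u(x)\ge e^{-W_x}u(x+e).
\end{equation}
So each of these properties is shift invariant and has $\IP$-probability $0$ or~$1$. If local extinction fails, there is global survival. It therefore remains to study the locally extinct case.

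Let $F(x,y)$ be the $\Eo^x$-mean number of \emph{first arrivals} at~$y$, that is, of particles at $y$ with no strict ancestor at~$y$. Thus $F(x,x)=1$, and $F$ is a function of $M$ alone. The next proposition defines directional Lyapunov exponents, in the manner of Zerner~\cite{Z}.

\begin{prop}
\label{exponent}
Assume Condition~S$_1$ and local extinction. There is a deterministic, concave and positively homogeneous function $\beta:\R^d\to\R$ such that for all $z\in\Z^d$
\[
\lim_{n\to\infty}\frac1n\ln F(0,nz)=\lim_{n\to\infty}\frac1n\ln F(-nz,0)=\beta(z)\qquad\IP\mbox{-a.s.}
\]
Moreover, $\IE|\ln F(0,x)-\beta(x)|=o(|x|)$ as $|x|\to\infty$.
\end{prop}

We set
\[
\beta^*=\max_{|z|=1}\beta(z),
\]
where the maximum is over $z\in\R^d$.

\begin{df}
A pair $(d,p)$ with $p\ge1$ is \emph{admissible} if $p>d-1$, or if $p=d-1$ and $d\le3$.
\end{df}

Thus $p=1$ is admissible for $d=1,2$, and $p=2$ is admissible for $d=3$, while $p=3$ is not admissible for $d=4$.

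\begin{theo}
\label{main}
Assume Condition~S$_1$ and local extinction.
\begin{itemize}
\item[(i)] If $\beta^*>0$, there is global survival.
\item[(ii)] If $\beta^*<0$ and Condition~S$_p$ holds for an admissible pair $(d,p)$, there is global extinction.
\item[(iii)] If $d=1$, there is global survival iff $\beta^*>0$.
\end{itemize}
\end{theo}

Neither the restriction on $(d,p)$ in (ii) nor the restriction on $d$ in (iii) can be relaxed.

\begin{theo}
\label{sharp}
There exist stationary ergodic environments with nearest-neighbour jumps and local extinction that have the following properties.
\begin{itemize}
\item[(a)] For each non-admissible pair $(d,p)$ with $p\ge1$, there is one that satisfies Condition~S$_p$ and has $\beta^*<0$ and global survival.
\item[(b)] For each $d\ge2$, there are two with the same first moment matrix and $\beta^*=0$, such that the first has global survival and the second has global extinction. Both are factors of an i.i.d.\ field, hence mixing, and in both $W_0$ and the means $\mu_0^y$ are bounded.
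\end{itemize}
\end{theo}

By (b), for $d\ge2$ no condition on $M$ alone is equivalent to global survival, even under uniform ellipticity.

Now let $d=1$, and suppose that $\mu_0^y=0$ a.s.\ for $y\notin[-l,r]$, where $l,r\ge1$. If $\mu_k^r>0$, the equation
\begin{equation}
\label{rec}
h(k)=\sum_{y=-l}^r\mu_k^y\,h(k+y)
\end{equation}
defines an $(l+r)\times(l+r)$ matrix $A_k$, which maps the column $(h(k+r-1),\ldots,h(k-l))$ to the column $(h(k+r),\ldots,h(k-l+1))$. For $l=r=1$ we write $\mu_k^\pm$ for $\mu_k^{\pm1}$, and
\begin{equation}
\label{def_A}
A_k=\begin{pmatrix}\frac{1-\mu_k^0}{\mu_k^+}&-\frac{\mu_k^-}{\mu_k^+}\\1&0\end{pmatrix}.
\end{equation}
Let $\gamma_1\ge\cdots\ge\gamma_{l+r}$ be the Lyapunov exponents of the products $A_n\cdots A_1$. As in Key's recurrence criterion for random walks in random environment~\cite{Key}, two middle exponents decide.

\begin{theo}
\label{matrices}
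Let $d=1$. Assume Condition~S$_1$, local extinction, and that $\ln\mu_0^{-l}$ and $\ln\mu_0^r$ are integrable. Then $\gamma_r=-\beta(1)$ and $\gamma_{r+1}=\beta(-1)$. Hence there is global survival iff
\[
\gamma_r<0\quad\mbox{or}\quad\gamma_{r+1}>0 .
\]
\end{theo}

\begin{rmk}
For $l=r=1$ the integrability hypothesis follows from the other two, and $\gamma_1+\gamma_2=\IE\ln(\mu_0^-/\mu_0^+)$. So $\gamma_2>0$ is the condition $\gamma_1<\IE\ln(\mu_0^-/\mu_0^+)$ of~\cite[Theorem~2.9]{GMPV}, and $\gamma_1<0$ is its mirror image. That theorem is thus a special case of Theorem~\ref{matrices}.
\end{rmk}

Finally, let $d=R=1$ and let the environment be i.i.d. By~\cite[Theorem~2.6]{GMPV}, there is local extinction iff for some $\lambda>0$
\begin{equation}
\label{lambda}
\mu_0^-\lambda^{-1}+\mu_0^0+\mu_0^+\lambda\le1\qquad\IP\mbox{-a.s.}
\end{equation}
After reflecting $\Z$ if necessary, we may take $\lambda\le1$. Let $q_x$ be the $\Po^x$-probability that $x+1$ is reached by a particle all of whose strict ancestors were at~$x$. It depends only on $\omega_x$. Indeed, $1-q_x$ is the solution $s\in[0,1]$ of
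\[
s=\sum_{v:\,v_1=0}\omega_x(v)s^{v_0},
\]
which is unique because $\mu_x^0<1$.

\begin{theo}
\label{iid}
Let $d=R=1$, let the environment be i.i.d., and let~\eqref{lambda} hold with $\lambda\le1$. No moment condition is assumed. There is global survival iff
\[
\IE|\ln q_0|<\infty\quad\mbox{and}\quad\gamma_1<0 .
\]
The first condition ensures that the top exponent $\gamma_1$ of the matrices~\eqref{def_A} is well defined.
\end{theo}

\begin{rmk}
Condition~S is not necessary for survival. Replacing $\omega_x$ by $(1-\eps_x)\delta_{(0,1,0)}+\eps_x\omega_x$, with i.i.d.\ $\eps_x\in(0,1]$, changes neither $q_x$ nor $A_x$ but can destroy Condition~S. On the other hand, it cannot simply be omitted. Suppose that $\mu_x^0=0$, and take i.i.d.\ integers $N_x\ge1$ with $\IE\ln N_0=\infty$. Multiply each family born at $x$ by $N_x$ with probability $1/N_x$, and delete it otherwise. This preserves $M$, but now $q_x\le1/N_x$, so the process dies out.
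\end{rmk}

\section{Proofs}
\label{s_proofs}

We use the ergodic theorems of Birkhoff, Wiener, Kingman and Oseledets, for which see~\cite{Kr}. The letters $c,C$ denote positive constants that may change from line to line. For $g:\Z^d\to\R$ we put $|\nabla g|(x)=\max_e|g(x+e)-g(x)|$.

\subsection{Proof of Proposition~\ref{exponent}.}

The estimates \eqref{superharm}--\eqref{lip} below use no moment condition. Give a path $x_0,\ldots,x_n$ the weight $\prod_i m(x_{i-1},x_i)$. Then $F(x,y)$ is the total weight of the paths from $x$ that reach $y$ only at their last point. If $h\ge0$ and $Mh\le h$, then repeated substitution at the sites other than $y$ gives
\begin{equation}
\label{superharm}
h(x)\ge F(x,y)h(y).
\end{equation}
The function $h=F(\cdot,z)$ satisfies $Mh=h$ away from~$z$. Also, $Mh(z)$ is the mean offspring of the Galton-Watson process formed by the successive returns of ancestral lines to~$z$. Local extinction forces this mean to be at most $1=h(z)$. Hence
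\begin{equation}
\label{supermult}
F(x,z)\ge F(x,y)F(y,z).
\end{equation}
Since $F(x,x+e)\ge e^{-W_x}$, all values of $F$ are positive. Taking $z=x$ in~\eqref{supermult} shows that they are finite.

Give the nearest-neighbour edge $\{x,x'\}$ the length $1+\max(W_x,W_{x'})$, and let $D$ be the resulting path metric. Put $w_x=1+\max_{y\in B(x,1)}W_y$. Then $D(x,y)\ge|x-y|$ and $D(x,x+e)\le w_x$. By~\eqref{supermult},
\begin{equation}
\label{lip}
|\ln F(x,y)-\ln F(x',y')|\le D(x,x')+D(y,y').
\end{equation}

Under Condition~S$_1$ we have $\IE D(x,y)\le C|x-y|$. By Kingman's theorem, the two sequences in the proposition converge a.s.\ and in $L^1$. Since $w_{\pm nz}/n\to0$ a.s., \eqref{lip} shows that the limits are invariant under all shifts. So both equal the constant $\beta(z)=\lim_n n^{-1}\IE\ln F(0,nz)$. This function is positively homogeneous, superadditive by~\eqref{supermult}, and Lipschitz by~\eqref{lip}. It therefore extends to $\R^d$ as stated.

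For the last assertion fix an integer $N\ge1$. For $|x|$ large put $t=\lfloor|x|/N\rfloor$, and choose $z\in B(0,N+2)$ with $|x-tz|\le t$. Then
\[
\IE|\ln F(0,x)-\beta(x)|\le C|x|/N+\IE|\ln F(0,tz)-t\beta(z)|.
\]
The last term is $o(t)$, uniformly over the finitely many $z$. Let $N\to\infty$.\qed

\subsection{Proof of Theorem~\ref{main}, parts (i) and (iii).}

The following three lemmas do not assume Condition~S$_1$. The first two are variants of classical facts on branching processes in varying and random environment, cf.~\cite{T}.

\begin{lem}
\label{l_second}
Let $(Y_n)$ be a branching process with $Y_0=1$, whose offspring law in generation $k$ has mean $m_k>0$ and variance at most $Km_k$. Put $\pi_n=m_0\cdots m_{n-1}$. If $\sum_n1/\pi_n<\infty$, then $(Y_n)$ survives with positive probability.
\end{lem}

\noindent\emph{Proof.} We have $E[Y_{n+1}^2\mid Y_n]\le m_n^2Y_n^2+Km_nY_n$. So $r_n=EY_n^2/\pi_n^2$ satisfies $r_{n+1}\le r_n+K/\pi_{n+1}$ and is bounded. Finally, $P[Y_n>0]\ge1/r_n$.\qed

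\begin{lem}
\label{l_ray}
Let $z\ne0$ and $s=\Po^0[z\mbox{ is visited}]$. If $\IE|\ln s|<\infty$ and $\IE\ln F(0,z)>0$, there is global survival.
\end{lem}

\noindent\emph{Proof.} Let generation $0$ be the initial particle. The children of a particle of generation~$k$, which is located at $kz$, are the first arrivals at $(k+1)z$ in its own subtree. Keep at most $K$ children per particle. Given $\omega$, this is a branching process as in Lemma~\ref{l_second}, and $(m_k)$ is stationary under~$\IP$.

We have $s\le m_0\le K$, and $m_0\uparrow F(0,z)$ as $K\to\infty$. By monotone convergence, $\IE\ln m_0>0$ for some~$K$. By Birkhoff's theorem, $\pi_n$ then grows exponentially with positive $\IP$-probability. Lemma~\ref{l_second} and the zero-one law finish the proof.\qed

\begin{lem}
\label{l_line}
Let $d=1$, assume local extinction, and put $I_k=\{kR,\ldots,kR+R-1\}$. If the set of visited sites is unbounded above with positive probability, then $\IP$-a.s.
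\[
\liminf_{n\to\infty}\frac1n\ln\sum_{y\in I_n}F(0,y)>0 .
\]
\end{lem}

\noindent\emph{Proof.} Let $u^+(x)$ be the $\Po^x$-probability that the visited set is unbounded above. It satisfies~\eqref{harnack}, so a.s.\ $u^+>0$ everywhere.

Start from $x\in I_k$. For $y\in I_{k+1}$, let $N(y)$ count the particles at $y$ whose strict ancestors all lie to the left of $I_{k+1}$. Put $H_k(x,y)=\Eo^xN(y)\le F(x,y)<\infty$. No ancestral line can jump over $I_{k+1}$, so
\[
u^+(x)=\Eo^x\Big[1-\prod_{y\in I_{k+1}}(1-u^+(y))^{N(y)}\Big]\le\sum_{y\in I_{k+1}}H_k(x,y)u^+(y).
\]
The inequality is strict, because $\sum_yN(y)\ge2$ with positive probability. Indeed, by Condition~B and ergodicity there is a site to the left of $I_k$ where a particle may have two children. By Condition~E, a line from $x$ may reach that site by unit steps, and both children may then send lines to $I_{k+1}$ by unit steps.

Let $\delta_k<1$ be the maximum over $x\in I_k$ of the ratio of the left side to the right side. Iterating, we get
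\[
u^+(0)\le\delta_0\cdots\delta_{n-1}\sum_{y\in I_n}(H_0\cdots H_{n-1})(0,y)\le\delta_0\cdots\delta_{n-1}\sum_{y\in I_n}F(0,y).
\]
The sequence $\max(\ln\delta_k,-1)$ is stationary and strictly negative. By Birkhoff's theorem its averages a.s.\ have a strictly negative limit, and the claim follows.\qed

If $\beta^*>0$, there is $z\in\Z^d$ with $\beta(z)>0$. Replacing $z$ by a multiple, we get $\IE\ln F(0,z)>0$. Since $\Po^0[z\mbox{ is visited}]\ge e^{-D(0,z)}$, Lemma~\ref{l_ray} gives~(i).

Let $d=1$. Under local extinction a surviving process a.s.\ visits an unbounded set. By Lemma~\ref{l_line} or its mirror image, global survival implies $\beta(1)>0$ or $\beta(-1)>0$. This proves (iii), and also (ii) for $d=1$.\qed

\subsection{Proof of Theorem~\ref{main}, part (ii).}

Let $d\ge2$. We need a discrete form of a standard potential estimate. If $Q\subset\Z^d$ is an axis-parallel cube of dimension $s\ge1$ and $y\in Q$, then for every function $g$
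\begin{equation}
\label{riesz}
\frac1{|Q|}\sum_{x\in Q}|g(x)-g(y)|\le C\sum_{x\in Q}\frac{|\nabla g|(x)}{(1+|x-y|)^{s-1}} .
\end{equation}
To see this, join $y$ to each $x\in Q$ by a monotone lattice path that stays within bounded distance of the straight segment, and sum the increments of~$g$. The endpoints of the paths through a given site $x'$ lie in a cone of opening $C/(1+|x'-y|)$. So there are at most $C|Q|(1+|x'-y|)^{1-s}$ of them.

Put $f=\ln F(0,\cdot)$. Then $|\nabla f|\le w$ by~\eqref{lip}. Choose $\kappa\in(0,1]$ with $\beta(x)\le-\kappa|x|$ for all~$x$, and put $b=\kappa/8$. Below, $n=2^k$, and ``with high probability'' means with $\IP$-probability tending to $1$ as $k\to\infty$.

\step{1}{A stationary function that marks the atypical sites.}
As in the Lipschitz truncation method~\cite{AF}, consider
\[
G=\Big\{y:\ \sum_{x\in B(y,r)}w_x\le K|B(y,r)|\mbox{ for all }r\ge0\Big\}.
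\]
By Wiener's ergodic theorem we can fix $K$ with $\IP[0\in G]>0$. Then $G$ is a.s.\ nonempty. The function
\[
\phi(y)=\min_{y'\in G}D(y,y')
\]
is finite and stationary, and $|\nabla\phi|\le w$. We claim that with high probability
\begin{equation}
\label{typical}
f(y)\le-bn\quad\mbox{whenever}\quad n\le|y|\le2n\ \mbox{ and }\ \phi(y)\le bn .
\end{equation}

Let $y'\in G$ and $r\ge1$. Apply~\eqref{riesz} to $Q=B(y',r)$ and split the right side into dyadic shells. This shows that $f(y')$ exceeds the average of $f$ over $B(y',r)$ by at most $C_1r$, where $C_1=C_1(d,K)$. Take $r=\lfloor\eps n\rfloor$ with $(\kappa+C_1)\eps=b$. If $n/2\le|y'|\le3n$, then
\[
f(y')\le-\kappa\Big(\frac n2-r\Big)+C_1r+\frac1{|B(0,r)|}\sum_{|x|\le4n}|f(x)-\beta(x)|.
\]
The last term does not depend on $y'$, and its expectation is $o(n)$ by Proposition~\ref{exponent}. So with high probability $f(y')\le-2bn$ for all such~$y'$.

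For $y$ as in~\eqref{typical}, there is $y'\in G$ with $|y-y'|\le D(y,y')\le bn$. Then $n/2\le|y'|\le3n$ and $f(y)\le f(y')+bn$. This proves the claim.

\step{2}{Survival forces high peaks of $\phi$ on many slices.}
Suppose that $u(0)>0$ a.s. On~\eqref{typical}, the $\Po^0$-probability that some site with $n\le|y|\le2n$ and $\phi(y)\le bn$ is visited is at most $(4n+1)^de^{-bn}$. With high probability this is less than $u(0)$.

By local extinction, a surviving process a.s.\ leaves $B(0,2n)$. So with high probability there is a path with steps in $\A$, from $0$ to the complement of $B(0,2n)$, on which $\phi(y)>bn$ whenever $n\le|y|\le2n$. Along this path $|y|$ takes at least $\lfloor n/R\rfloor$ different values in $[n,2n]$. Hence, for some coordinate $i$, at least $\lfloor n/R\rfloor/d$ of the slices
\[
Q_{i,t}=\{x\in B(0,2n):x_i=t\},\qquad|t|\le2n,
\]
contain a site where $\phi>bn$.

By stationarity and Markov's inequality, the expected number of slices in which $\phi>bn/2$ at more than half of the sites is at most
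\[
2d(4n+1)\,\IP[\phi(0)>bn/2]=o(n).
\]
So with high probability there are at least $cn$ parallel slices, each of which contains a site with $\phi>bn$ and has $\phi\le bn/2$ on at least half of its sites.

\step{3}{The cost of the peaks is not summable.}
Put
\[
\psi_k=\min\{(\phi-b2^{k-1})^+,\,b2^{k-1}\}.
\]
On a slice $Q$ from Step~2, $\psi_k$ vanishes at half of the sites or more, and equals $bn/2$ at some site~$y$. By~\eqref{riesz} with $s=d-1$ and H\"older's inequality,
\[
(bn/4)^p\le C\Lambda\sum_{x\in Q}|\nabla\psi_k|^p(x),\qquad
\Lambda=\big\|(1+|\cdot-y|)^{2-d}\big\|_{\ell^{p'}(Q)}^p,
\]
where $1/p+1/p'=1$. If $p>d-1$, then
\[
\Lambda\le C\Big(\sum_{j=1}^{4n+1}j^{-(d-2)/(p-1)}\Big)^{p-1}\le Cn^{p-d+1}.
\]
If $(d,p)=(2,1)$, then $\Lambda=1$. If $(d,p)=(3,2)$, then $\Lambda\le Ck$. In every admissible case, therefore, $\Lambda\le Ck\,n^{p-d+1}$.

Summing over the slices, we find that $\sum_{|x|\le2n}|\nabla\psi_k|^p(x)\ge cn^d/k$ with high probability. Since $\psi_k$ is stationary,
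\begin{equation}
\label{cost}
\IE|\nabla\psi_k|^p(0)\ge c/k\qquad\mbox{for all large }k.
\end{equation}
But the intervals $[b2^{k-1},b2^k]$ have disjoint interiors. So $\sum_k|\psi_k(e)-\psi_k(0)|\le|\phi(e)-\phi(0)|\le w_0$, and
\[
\sum_k\IE|\nabla\psi_k|^p(0)\le2d\,\IE w_0^p<\infty .
\]
This contradicts~\eqref{cost}.\qed

\subsection{Proof of Theorem~\ref{sharp}.}

Given means $m(x,y)$ for nearest neighbours $x,y$, the \emph{Poisson environment} is the one in which a particle at $x$ sends independent Poisson$(m(x,y))$ numbers of children to the neighbours~$y$. It satisfies $\omega_x(V_e)\ge\frac12\min\{1,m(x,x+e)\}$.

\medskip
\noindent\textbf{Part (a).}
Here $d\ge3$, and either $p<d-1$, or $p=d-1$ and $d\ge4$. Let $U$ have $d$ independent coordinates, each Haar distributed on the $2$-adic integers. The action of $\Z^d$ on $U$ by translation is ergodic. Let $\Gamma_k$ be the set of $x\in\Z^d$ such that at least $d-1$ coordinates of $x+U$ are divisible by~$2^k$. This is a grid of lines of mesh~$2^k$. The distance $\rho_k(x)=\dist(x,\Gamma_k)$ satisfies
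\[
\IP[\rho_k(0)=j]\le C(1+j)^{d-2}2^{-k(d-1)} .
\]
With $a=2d\ln(8d)$, put
\[
\phi_k(x)=a2^k\Big(1-\frac{\ln(1+\rho_k(x))}{\ln2^{k/2}}\Big)^+,\qquad\phi=\sup_{k\ge1}\phi_k .
\]
Since $\IP[\phi_k(0)>0]\le C2^{-k(d-1)/2}$, the function $\phi$ is a.s.\ finite.

We have $|\nabla\phi_k|\le C2^k/(k(1+\rho_k))$, and $|\nabla\phi_k|=0$ where $\rho_k>2^{k/2}$. Hence
\[
\IE|\nabla\phi_k|^p(0)\le Ck^{-p}\,2^{k(p-d+1)}\sum_{0\le j\le2^{k/2}}(1+j)^{d-2-p}.
\]
This is at most $C2^{-k(d-1-p)/2}$ if $p<d-1$, and at most $Ck^{2-d}$ if $p=d-1$. It is summable in both of our cases. As $|\nabla\phi|^p\le\sum_k|\nabla\phi_k|^p$, we get $\IE|\nabla\phi|^p(0)<\infty$.

Take the Poisson environment with
\[
m(x,y)=\frac1{4d}\,e^{\phi(y)-\phi(x)} .
\]
Then $W_0\le C+|\nabla\phi|(0)$, so Condition~S$_p$ holds. The mean total number of particles at $y$, starting from $x$, is at most $e^{\phi(y)-\phi(x)}\sum_{n\ge|x-y|}2^{-n}$. So there is local extinction. Since $\phi(nz)/n\to0$ in probability, we also get $\beta^*\le-\ln2$.

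To prove survival, let $z_k$ be the point of $[0,2^k)^d$ with $z_k+U\equiv0\pmod{2^k}$. Then $z_0=0$ and $z_{k+1}-z_k\in\{0,2^k\}^d$. So $z_k$ is joined to $z_{k+1}$ by a nearest-neighbour path in $\Gamma_k$ of length at most $d2^k$. These pieces a.s.\ form an infinite path $x_0=0,x_1,\ldots$. If $n>d$, then $x_n$ lies on a piece with $k\ge1$ and $n<d2^{k+1}$. Therefore $\phi(x_n)\ge a2^k\ge n\ln(8d)$.

The particles whose ancestral lines follow this path form a branching process with Poisson offspring. For $n>d$ its mean is
\[
\pi_n=(4d)^{-n}e^{\phi(x_n)-\phi(0)}\ge e^{-\phi(0)}2^n .
\]
It survives with positive probability by Lemma~\ref{l_second}.

\medskip
\noindent\textbf{Part (b).}
The construction rests on stationary conductances for which the variable speed random walk explodes. That this can happen was observed by Barlow and Deuschel~\cite[Section~6]{BD}. We need in addition that neighbouring conductances are comparable.

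\step{1}{The conductances.}
Independently for all $k\ge1$ and $z\in\Z^d$, declare the sphere $\{x\in\Z^d:|x-z|=2^k\}$ present with probability $\min\{1,k^22^{-kd}\}$. Let $\Pi_k$ be the union of the present spheres of radius $2^k$. With $a=d+1$, put
\[
\phi(x)=\sup_{k\ge1}\big(ak-\dist(x,\Pi_k)\big)^+ .
\]
Since $\IP[\dist(0,\Pi_k)\le ak]\le Ck^32^{-k}$, the variable $\phi(0)$ has an exponential tail. So $\phi$ is finite and $1$-Lipschitz. By the Borel-Cantelli lemma, a.s.
\begin{equation}
\label{loggrowth}
\max_{|x|\le n}\phi(x)=O(\ln n).
\end{equation}
For nearest neighbours $x,y$ define
\[
\sigma(x,y)=e^{(\phi(x)+\phi(y))/2},\qquad\sigma(x)=\sum_y\sigma(x,y)\ge1,\qquad P(x,y)=\frac{\sigma(x,y)}{\sigma(x)} .
\]
Let $(X_n)$ be the Markov chain with kernel $P$ started at~$0$, and let $g(x,y)=\sum_nP^n(x,y)/\sigma(y)$. We use three standard facts, see~\cite[Chapter~2]{LP}. The function $g$ is symmetric. It satisfies $g(x,y)\le g(y,y)$. Finally, $g(y,y)$ is the effective resistance from $y$ to infinity, so it is at most the sum of $1/\sigma$ over the edges of any path from $y$ to infinity.

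\step{2}{Almost surely,}
\begin{equation}
\label{green}
E\sum_{n\ge0}\frac1{\sigma(X_n)}=\sum_xg(0,x)<\infty .
\end{equation}
The probability that no present sphere of radius $2^k$ has its centre within distance $2^k/16$ of $(-1)^k\frac34\,2^ke_1$ is at most $Ce^{-ck^2}$. So a.s.\ there is such a sphere $\Sigma_k$ for all large~$k$. It surrounds the origin and lies in $\{3\cdot2^k/16\le|x|\le2^{k+1}\}$.

Let $k$ be even, the odd case being symmetric, and put $s=2^k$. The sphere $\Sigma_k$ meets the first axis at one point of $[-\frac5{16}s,-\frac3{16}s]$ and at one point of $[\frac{27}{16}s,\frac{29}{16}s]$. The sphere $\Sigma_{k+1}$ meets it at one point of $[-\frac{29}8s,-\frac{27}8s]$ and at one point of $[\frac38s,\frac58s]$. So $\Sigma_k$ has points on both sides of $\Sigma_{k+1}$. Because $d\ge2$, the sphere $\Sigma_k$ is connected, with graph diameter at most $C2^k$. Hence it meets $\Sigma_{k+1}$.

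The edges of $\Sigma_j$ have conductance at least $e^{aj}$. Following $\Sigma_k,\Sigma_{k+1},\ldots$ to infinity, we obtain
\[
g(y,y)\le C\sum_{j\ge k}2^je^{-aj}\le C(2e^{-a})^k,\qquad y\in\Sigma_k .
\]
If $|x|>2^{k+1}$, the chain started at $x$ must hit $\Sigma_k$ before~$0$. Thus
\[
g(0,x)=g(x,0)\le\max_{y\in\Sigma_k}g(y,0)\le\max_{y\in\Sigma_k}g(y,y).
\]
It follows that $g(0,x)\le C|x|^{1-a/\ln2}$ for large $|x|$. As $a/\ln2-1>d$, this gives~\eqref{green}.

\step{3}{The Poisson environment survives.}
Put
\[
m(x,y)=P(x,y)\frac{\sigma(y)}{\sigma(x)} .
\]
For nearest neighbours these means lie between two positive constants, since $\phi$ is Lipschitz. We have $\sum_nM^n(x,y)=g(x,y)\sigma(y)^2/\sigma(x)<\infty$, so every environment with these means has local extinction. The function $h=1/\sigma$ satisfies $Mh=h$. By~\eqref{superharm}, $F(0,y)\le\sigma(y)/\sigma(0)$, and~\eqref{loggrowth} gives $\beta^*\le0$.

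Let $u_0=1/\sigma\le1$ and $u_{n+1}=1-\exp(-Mu_n)$. In the Poisson environment the functions $x\mapsto\Po^x[\ZZ_n>0]$ obey the same monotone recursion, started from~$1$. So they dominate $u_n$. The functions $h_n=\sigma u_n$ satisfy
\[
h_0=1,\qquad h_{n+1}=\sigma\big(1-\exp(-Ph_n/\sigma)\big).
\]
From $t/(1+t)\le1-e^{-t}\le t$ we get $h_n\le1$, and then $h_{n+1}\ge e^{-1/\sigma}Ph_n$. By Jensen's inequality and~\eqref{green},
\[
h_n(0)\ge E\exp\Big(-\sum_{j<n}\frac1{\sigma(X_j)}\Big)\ge\exp\Big(-\sum_xg(0,x)\Big)>0 .
\]
So there is global survival. Since $W_0$ is bounded, Theorem~\ref{main}(ii) excludes $\beta^*<0$. Hence $\beta^*=0$.

\step{4}{An environment with the same means that dies out.}
Let $N\ge1$ be an integer random variable with ${\bf P}[N=1]>0$ and ${\bf P}[N\ge t]\ge c(\ln t)^{-1/2}$ for $t\ge2$. A particle at $x$ now draws its own copy of~$N$. It then sends to each neighbour $y$, independently, a Poisson$(m(x,y)/N)$ number of batches of $N$ children. The means are unchanged, and $W_0$ is bounded because ${\bf P}[N=1]>0$.

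A batch at $y$ survives with probability at most $\min\{Nu(y),1\}$. If $u(0)>0$, then $u>0$ everywhere, and
\[
u(x)\le\sum_ym(x,y)\,{\bf E}\min\{u(y),1/N\}
\le\sum_ym(x,y)u(y)\Big(1-\tfrac12{\bf P}[N\ge2/u(y)]\Big).
\]
By~\eqref{harnack}, $u(y)\ge u(0)e^{-C|y|}$. So for some $c'=c'(\omega)>0$ and all $n\ge1$,
\[
u(x)\le(1-c'n^{-1/2})Mu(x),\qquad|x|<n .
\]
Iterating $n$ times from the origin gives
\[
u(0)\le e^{-c'\sqrt n}\sum_yM^n(0,y)=e^{-c'\sqrt n}\,\frac{E\sigma(X_n)}{\sigma(0)} .
\]
By~\eqref{loggrowth} the right side tends to $0$, a contradiction.\qed

\subsection{Proof of Theorem~\ref{matrices}.}

We have $\mu_0^0\le1$, and $\mu_0^y\le F(0,y)\le e^{D(0,y)}$ for $y\ne0$. So $\ln^+\|A_0^{\pm1}\|$ is integrable. Consider the real functions $h$ on $\{-l,-l+1,\ldots\}$ that solve~\eqref{rec} for all $k\ge0$, and put $\chi(h)=\limsup_n n^{-1}\ln|h(n)|$. By Oseledets' theorem, the space $\{\chi\le t\}$ has dimension $\#\{i:\gamma_i\le t\}$, and likewise with strict inequalities.

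For $j\in\{-l,\ldots,-1\}$, let $h_j(x)$ be the total weight of the paths from $x$ that are stopped on entering $(-\infty,0)$ and end at~$j$. These $l$ functions are linearly independent solutions. Let $\mathcal H$ be their span. For $x\ge0$,
\[
0\le h_j(x)\le F(x,j),\qquad F(x,-1)=\sum_jh_j(x)F(j,-1).
\]
By Proposition~\ref{exponent} and~\eqref{lip}, $\chi\le\beta(-1)$ on $\mathcal H$, with equality for some~$h_j$. Thus at least $l$ exponents are at most $\beta(-1)$, that is, $\gamma_{r+1}\le\beta(-1)$.

Conversely, let $h$ be a solution with $\chi(h)<\beta(-1)$. Then $\chi(h)+\beta(1)<0$, since $\beta(1)+\beta(-1)\le0$. Fix $0\le x<n$. The paths from $x$ that stay in $[0,n)$ have finite total weight, because each can be continued by unit steps to a path counted by $F(x,n)$. So we may iterate~\eqref{rec} until the exit from $[0,n)$, which gives
\[
h(x)=\sum_{j=-l}^{-1}h_j^{(n)}(x)h(j)+\sum_{y=n}^{n+r-1}h_y^{(n)}(x)h(y).
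\]
Here $h_y^{(n)}(x)\le F(x,y)$ is the weight of the paths that exit at~$y$. As $n\to\infty$, the second sum tends to $0$ and $h_j^{(n)}(x)\uparrow h_j(x)$. Hence $h\in\mathcal H$. So $\{\chi<\beta(-1)\}$ is a proper subspace of $\mathcal H$, and $\gamma_{r+1}\ge\beta(-1)$.

Reflecting $\Z$ exchanges $l$ and $r$. Up to reversing the order of the coordinates, it replaces $A_k$ by $A_{-k}^{-1}$. The $(l+1)$-th exponent of the reflected model is therefore $-\gamma_r$, and the above gives $-\gamma_r=\beta(1)$. Now apply Theorem~\ref{main}(iii).\qed

\subsection{Proof of Theorem~\ref{iid}.}

By~\eqref{lambda} and~\eqref{superharm} with $h(x)=\lambda^x$, we have $F(x,y)\le\lambda^{x-y}$. In particular $F(0,-n)\le1$ for $n\ge0$. By the mirror image of Lemma~\ref{l_line}, the visited set is a.s.\ bounded below. So the process can survive only by moving to the right. If $\lambda=1$, the same argument excludes this too.

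\step{1}{If $\IE|\ln q_0|=\infty$, there is global extinction.}
We may assume $\lambda<1$. Start from $n$ and put $s_n=\Po^n[n+1\mbox{ is visited}]$. Let $J$ count the particles whose ancestral line stays at $n$ for some time, steps to $n-1$, and has just come back to $n$ for the first time. By~\eqref{lambda},
\[
\Po^n[J\ge1]\le\frac{\mu_n^-}{1-\mu_n^0}\le\lambda,\qquad
\Eo^nJ=\frac{\mu_n^-}{1-\mu_n^0}F(n-1,n)\le1 .
\]
A first arrival at $n+1$ either has all its strict ancestors at $n$, or descends from one of these $J$ particles. For $s\in[0,1]$ we have $1-(1-s)^J\le s(1-s)J+s^2{\bf 1}\{J\ge1\}$. Therefore
\[
s_n\le q_n+\Eo^n[1-(1-s_n)^J]\le q_n+s_n-(1-\lambda)s_n^2 .
\]
It follows that
\[
\Po^0[n+1\mbox{ is visited}]\le F(0,n)s_n\le\lambda^{-n}\sqrt{q_n/(1-\lambda)} .
\]
The $q_n$ are i.i.d., so $\liminf_n n^{-1}\ln q_n=-\infty$ a.s.\ by the Borel-Cantelli lemma. Hence the right side tends to $0$ along a subsequence.

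\step{2}{If $\IE|\ln q_0|<\infty$, there is global survival iff $\IE\ln F(0,1)>0$.}
Now $q_0\le s_0\le F(0,1)\le1/\lambda$, so $\ln s_0$ and $\ln F(0,1)$ are integrable. Sufficiency follows from Lemma~\ref{l_ray} with $z=1$. Necessity follows from Lemma~\ref{l_line} and Birkhoff's theorem, because $F(0,n)=\prod_{k=0}^{n-1}F(k,k+1)$.

\step{3}{If $\IE|\ln q_0|<\infty$, then $\gamma_1=-\IE\ln F(0,1)$.}
We have $q_0\le\mu_0^+/(1-\mu_0^0)$ and $\mu_0^-\le1-\mu_0^0$. So the entries of $A_0$ are at most $1/q_0$ in absolute value, and $\gamma_1=\lim_n n^{-1}\ln\|A_n\cdots A_1\|$ exists a.s.

For $j<k$, let $F_j(k)$ be the part of $F(k,k+1)$ that comes from paths avoiding~$j$. Then $F_j(k)\ge q_k$, and $F_j(k)\uparrow F(k,k+1)$ as $j\to-\infty$. With $F_0(0)=0$, conditioning on the first step gives
\[
F_0(k)=\mu_k^++\big(\mu_k^0+\mu_k^-F_0(k-1)\big)F_0(k),\qquad k\ge1 .
\]
So the function with $h(0)=0$ and $h(n)=\prod_{k=1}^{n-1}F_0(k)^{-1}$ for $n\ge1$ solves~\eqref{rec} for $k\ge1$. The first column of $A_n\cdots A_1$ is thus $(h(n+1),h(n))$.

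For $k\ge N$ we have $F_{k-N}(k)\le F_0(k)\le F(k,k+1)$. Apply Birkhoff's theorem to the logarithms of both bounds, and let $N\to\infty$ by monotone convergence. This gives $n^{-1}\ln h(n)\to-\IE\ln F(0,1)$ a.s. The second column of $A_n\cdots A_1$ is $-\mu_1^-/\mu_1^+$ times the first column of $A_n\cdots A_2$, so it has the same growth rate. This proves Step~3 and the theorem.\qed

\end{document}
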